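\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\of}{\mathcal{O}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\title{Conical Fano--Mori contractions and Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

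\begin{document}

\begin{abstract}
We prove that every quasi-homogeneous Fano--Mori contraction of a smooth complex variety is, up to a smooth factor, a local model for a contraction of a Fano manifold. The manifold is a free quotient of an invariant complete intersection, and we compute its integral cohomology in low degree. We also show that the statement fails without quasi-homogeneity.
\end{abstract}

\maketitle

\section{Introduction}

Fano manifolds of Picard number greater than one are usually studied through their contractions. We work over $\C$. A \emph{Fano--Mori contraction} will be a projective morphism $f\colon X\to Y$ such that $X$ is a smooth variety, $f_*\of_X=\of_Y$ and $-K_X$ is $f$-ample. The local structure of elementary contractions was determined by Mori for threefolds \cite{mori}. In higher dimension it was studied by Ando, Kawamata, Kachi and Andreatta--Wi\'sniewski \cite{ando,kawamata,kachi,aw}, among others. On a Fano manifold $-K$ is also positive on the curves that are not contracted, and this imposes strong further restrictions, see for example \cite{cas08,cas12}.

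This paper is concerned with the resulting realisation problem: \emph{which local models are actually found on Fano manifolds?} We allow the dimension to grow. Precisely, we say that $f$ \emph{occurs on a Fano manifold} at $y\in Y$ if there are a Fano manifold $F$, a contraction $\varphi\colon F\to Z$ and a point $z\in Z$ such that, over an analytic neighbourhood of $z$, the map $\varphi$ is isomorphic to $f\times\mathrm{id}_{\C^s}$ over a neighbourhood of $(y,0)$, for some $s\ge0$.

Many of the known local models are quasi-homogeneous. We call $f$ \emph{conical} if $Y=\Spec R$ for a graded ring $R=\bigoplus_{k\ge0}R_k$ with $R_0=\C$, and the action of $\Gm$ on $Y$ lifts to $X$. In the language of \cite{hrv}, $X$ is then semiprojective. The fibre $X_o$ over the vertex $o\in Y$ will be called the \emph{core}. Individual examples can often be compactified by hand. The standard compactification of $X$, by a divisor $(X\setminus X_o)/\Gm$ at infinity, does not solve the problem, since in general it is singular. We are not aware of an earlier general realisation result.

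Our strategy is to avoid the divisor at infinity altogether. We take $X\times\C^N$ as key variety, cut it by equivariant equations chosen so that the quotient by $\Gm$ of the locus with nonzero $\C^N$-coordinate is already compact, and let $N$ grow. The ingredients are classical. Taking free quotients of invariant complete intersections goes back to Godeaux and Serre \cite{serre}, and it was used for Fano manifolds by Ottem and Rennemo \cite{or}. The twisted product with $\C^N\setminus\{0\}$ is the algebraic Borel construction of \cite{totaro}. Adding variables to make $-K$ positive is also the mechanism behind \cite{kkll}. The results are the following.

\begin{thm}[Thm.~\ref{main}, Cor.~\ref{low}, Prop.~\ref{counter}]\label{intro}
\leavevmode
\begin{itemize}
\item Every conical Fano--Mori contraction occurs on a Fano manifold $F$ at its vertex. One can arrange that the fibres of $\varphi\colon F\to Z$ are exactly the fibres of $f$, and that
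\[
\rho(Z)=1,\qquad \rho(F)=1+b_2(X_o),\qquad H^3(F,\Z)\cong H^3(X_o,\Z).
\]
\item There are Fano--Mori contractions that do not occur on any Fano manifold, of any dimension, at any point of their base.
\end{itemize}
\end{thm}

The first statement can be used in both directions. It produces Fano manifolds from local data (Corollary~\ref{matrices}), and it turns theorems on Fano manifolds into local ones (Corollary~\ref{defect}).

In Appendix A we give the Calabi--Yau version of the construction. In Appendix B we relate it to the problem, left open by \cite{or}, of finding a Fano manifold with odd torsion in $H^3$. We do not settle that problem. We reduce it to a local one, and we show why the simplest local example with $3$-torsion cannot be used.

\section{From cones to Fano manifolds}

Fix a conical Fano--Mori contraction $f\colon X\to Y=\Spec R$, and put $n=\dim X$ and $d=\dim Y$. If $d=0$, then $X$ is Fano and we replace it by $X\times\A^1\to\A^1$. So we assume $d\ge1$. A function $a$, or a section $a$ of a power of $\omega_X$, has \emph{weight} $k$ if $t^*a=t^ka$ for all $t\in\Gm$. The elements of $R_k$ have weight $k$.

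By graded Noether normalisation there are homogeneous $p_1,\dots,p_d\in R$ of positive weight such that
\[
p=(p_1,\dots,p_d)\colon Y\to\A^d
\]
is finite and surjective. Replacing them by powers, we may assume that they all have the same weight $e$. As a set, $p^{-1}(0)=\{o\}$.

Since $Y$ is affine and $-K_X$ is $f$-ample, there is $m>0$ such that $\omega_X^{-m}$ is globally generated. Its space of sections is a finitely generated graded $R$-module. Hence $\omega_X^{-m}$ is generated by finitely many homogeneous sections $s_j$. We call their weights $k_j$ and put $c=\max_j k_j$. The numbers $d,e,m,c$ are now fixed, and we choose
\begin{equation}\label{N}
N\ge 3d+5\qquad\text{with}\qquad m(N-de)>c.
\end{equation}

\subsection{The key variety and its equations}

Let $U=\C^N\setminus\{0\}$, with coordinates $u_1,\dots,u_N$ of weight $1$. The diagonal action of $\Gm$ on $X\times U$ is free, whatever the stabilisers on $X$ are. The quotient
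\[
P=(X\times U)/\Gm\longrightarrow\PP^{N-1}
\]
is a Zariski locally trivial bundle with fibre $X$, trivialised over $\{u_i\neq0\}$ by setting $u_i=1$. We write $\of(1)$ for the pullback of $\of_{\PP^{N-1}}(1)$ to any of our spaces, and $h$ for its class. A function of weight $k$ on $X\times U$ is a section of $\of(k)$ on $P$. Likewise, a section of $\omega_X^{-m}$ of weight $k$ gives a section of $\omega_{P/\PP^{N-1}}^{-m}\otimes\of(k)$.

For forms $g_1,\dots,g_d\in\C[u_1,\dots,u_N]$ of degree $e$, consider the equations
\begin{equation}\label{eqs}
p_i=g_i(u),\qquad i=1,\dots,d.
\end{equation}
They define closed subschemes $F\subset P$ and $Z\subset(Y\times U)/\Gm$, with morphisms
\[
F\xrightarrow{\ \varphi\ }Z\xrightarrow{\ \pi\ }\PP^{N-1}.
\]
Over the chart $\A^{N-1}=\{u_i=1\}$, this sequence is the base change of $X\to Y\to\A^d$ along $g=(g_1,\dots,g_d)$. In particular $\pi$ is finite and surjective, $\varphi$ is proper, and every fibre of $\varphi$ is isomorphic to a fibre of $f$. Finally, put
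\[
B=\{g_1=\dots=g_d=0\}\subset\PP^{N-1}.
\]

\subsection{Smoothness and local structure}

\begin{lemma}\label{smooth}
For general $g$, the scheme $B$ is a smooth complete intersection, and $F$ is smooth of pure dimension $n+N-1-d$. Moreover $\varphi_*\of_F=\of_Z$, and every fibre of $f$ appears as a fibre of $\varphi$.
\end{lemma}

\begin{proof}
The statement on $B$ is Bertini's theorem. Let $V$ be the vector space of all $d$-tuples $g$, and let $I\subset P\times V$ be defined by \eqref{eqs}. Since $u\ne0$, over each point of $P$ these are $d$ independent affine linear conditions on $g$. So $I$ is an affine bundle over $P$, and it is smooth of dimension $\dim P+\dim V-d$. The fibres of $I\to V$ are nonempty, and by generic smoothness the general one is smooth of the stated dimension.

The $g_i$ form a homogeneous regular sequence, so $g\colon\C^N\to\A^d$ is flat and surjective. By flat base change, the structure sheaf of $X\times_{\A^d}U$ pushes forward to that of $Y\times_{\A^d}U$. This equality descends along the $\Gm$-torsor $Y\times_{\A^d}U\to Z$. Since $B\neq\emptyset$, the map $U\to\A^d$ is still surjective, and this gives the last claim.
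\end{proof}

From now on $g$ is general.

\begin{lemma}\label{local}
Let $z\in Z$ lie over a point $b\in B$. Over an analytic neighbourhood of $z$, the map $\varphi$ is isomorphic to $f\times\mathrm{id}_{\C^{N-1-d}}$ over a neighbourhood of $(o,0)$.
\end{lemma}

\begin{proof}
Work in a chart $\A^{N-1}$ containing $b$. Since $B$ is smooth, $g_1,\dots,g_d$ can be completed to analytic coordinates $(g,v)$ centred at $b$. The equations \eqref{eqs} then eliminate the coordinates $g_i$ and leave $v$ free.
\end{proof}

\subsection{A Lefschetz theorem for the quotient}

Let $F_B\subset F$ be the preimage of $B$, and let $\tB\subset U$ be the punctured cone over $B$. As a set,
\[
F_B=(X_o\times\tB)/\Gm .
\]

\begin{proposition}\label{lef}
For $k\le N-3d-2$ the natural maps
\[
H^k(F,\Z)\longrightarrow H^k(F_B,\Z)\longleftarrow H^k_{\Gm}(X_o,\Z)
\]
are isomorphisms. In particular $F$ is connected.
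\end{proposition}

\begin{proof}
The complement $F^\circ=F\setminus F_B$ is the preimage under $\varphi$ of the union of the $d$ open sets $Z_i=\{g_i\ne0\}\subset Z$. Since $\pi$ is finite, these sets and their intersections are affine of dimension $N-1$.

Let $\ell$ be a prime. The sheaves $R^j\varphi_*(\Z/\ell)$ are constructible, and they vanish for $j>2n$ by proper base change. By Artin's vanishing theorem, a constructible sheaf on an affine variety has no cohomology above the dimension. The Leray and Mayer--Vietoris spectral sequences therefore give
\[
H^j(F^\circ,\Z/\ell)=0\qquad\text{for } j>(N-1)+2n+(d-1).
\]
This holds for every $\ell$, and the homology of $F^\circ$ is finitely generated. So $H_j(F^\circ,\Z)=0$ in the same range. As $F^\circ$ is smooth of pure dimension $n+N-1-d$, Poincar\'e duality gives $H^k_c(F^\circ,\Z)=0$ for
\[
k<2(n+N-1-d)-(N+2n+d-2)=N-3d.
\]
The first isomorphism follows from the long exact sequence of the pair $(F,F_B)$.

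The cone over $B$ is an isolated complete intersection singularity of dimension $N-d$. By Hamm's theorem \cite{hamm} its link, and hence $\tB$, is $(N-d-2)$-connected. The map from $F_B$ to the Borel construction of $X_o$ has homotopy fibre $\tB$. It is thus an isomorphism on $H^k$ for $k\le N-d-2$. Finally $X_o$ is connected, so $F$ is connected.
\end{proof}

\subsection{The Fano manifold}

\begin{thm}\label{main}
For $N$ as in \eqref{N} and general $g$, the variety $F$ is a Fano manifold and $\varphi\colon F\to Z$ is a contraction onto a normal projective variety. In particular $f$ occurs on a Fano manifold at $o$.
\end{thm}

\begin{proof}
By Lemma~\ref{smooth} and Proposition~\ref{lef}, $F$ is smooth, proper and connected. Since $\varphi_*\of_F=\of_Z$, the projective scheme $Z$ is a normal variety. The variety $F$ is cut out in $P$ by $d$ sections of $\of(e)$, so adjunction gives
\begin{equation}\label{adj}
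-K_F=-K_{P/\PP^{N-1}}|_F+(N-de)h.
\end{equation}

Put $A=-mK_{P/\PP^{N-1}}|_F+ch$. The sections $s_ju_i^{\,c-k_j}$ of $A$ have no common zero, so $A$ is base point free. By \eqref{adj},
\[
-mK_F=A+\big(m(N-de)-c\big)h,
\]
and the coefficient of $h$ is positive by \eqref{N}. Hence $-mK_F$ is base point free.

Let $C\subset F$ be an irreducible curve. If $h\cdot C>0$, then $-K_F\cdot C>0$. If $h\cdot C=0$, then $C$ lies in a fibre of $\varphi$, because $\pi$ is finite. On such a fibre $-K_F$ restricts to $-K_X$, so again $-K_F\cdot C>0$. A base point free divisor that is positive on every curve defines a finite morphism, so it is ample. The last statement is Lemma~\ref{local}.
\end{proof}

\begin{corollary}\label{low}
There is a split exact sequence
\[
0\to\Z h\to\Pic F\to H^2(X_o,\Z)\to0 .
\]
Moreover $\Pic Z=\Z h$ and $H^3(F,\Z)\cong H^3(X_o,\Z)$. If $\dim X_o>0$ and $r$ is the divisibility of $-K_X$ in $H^2(X_o,\Z)$, then $F$ has Fano index $r$ for infinitely many $N$.
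\end{corollary}

\begin{proof}
Fano manifolds are simply connected \cite{campana,kmm}. So $H^1(F,\Z)=0$, and $\Pic F=H^2(F,\Z)$ is torsion free. Consider the Gysin sequence of the $\Gm$-bundle $X_o\times\tB\to F_B$. By \eqref{N} and Proposition~\ref{lef}, its relevant parts read
\begin{gather*}
H^0(F)\xrightarrow{\ h\ }H^2(F)\to H^2(X_o)\to H^1(F)=0,\\
0=H^1(F)\to H^3(F)\to H^3(X_o)\xrightarrow{\ \partial\ }H^2(F)(-1),
\end{gather*}
with integral coefficients. The map $\partial$ is a morphism of mixed Hodge structures. Its source has weights at most $3$, because $X_o$ is proper \cite{deligne}. Its target is pure of weight $4$ and torsion free. Hence $\partial=0$, which gives the statement on $H^3$.

The projective scheme $X_o$ has a $\Gm$-fixed point. Restriction to it gives a decomposition
\[
\Pic F=H^2_{\Gm}(X_o,\Z)=\Z h\oplus H^2(X_o,\Z)
\]
that does not depend on $N$. The group $\Pic Z$ injects into $\Pic F$, contains $h$, and restricts trivially to $X_o$. So it equals $\Z h$. By \eqref{adj}, $-K_F$ has components $(\kappa+N-de,\,-K_X|_{X_o})$ for an integer $\kappa$ independent of $N$. The index of $F$ is therefore $\gcd(\kappa+N-de,\,r)$.
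\end{proof}

\subsection{Two applications}

We will use that restriction gives an isomorphism
\begin{equation}\label{core}
H^*(X,\Z)\cong H^*(X_o,\Z),
\end{equation}
and hence the same in equivariant cohomology. Indeed, rescaling by positive real numbers shows that $X$ has the same cohomology as the preimage of an arbitrarily small conical neighbourhood of $o$, and proper base change concludes. See also \cite{hrv}.

The first application starts from the noncommutative Hilbert schemes of \cite{reineke}. Let $Y_{k,q}$ be the affine quotient of the space of $q$-tuples of $k\times k$ matrices by simultaneous conjugation.

\begin{corollary}\label{matrices}
Let $k,q\ge1$ and $r\ge2$. There is a Fano manifold of Picard number $2$ and index $r$ with an elementary contraction $\varphi\colon F\to Z$ such that, at some point, $Z$ is analytically isomorphic to $(Y_{k,q}\times\C^s,0)$ for some $s$. For $q=1$ the general fibre of $\varphi$ is $(\PP^{r-1})^k$.
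\end{corollary}

\begin{proof}
Let $M$ be the space of tuples $(A_1,\dots,A_q,v_1,\dots,v_r)$ of matrices and vectors. Let $M^\circ\subset M$ be the open set where the $v_j$ generate $\C^k$ under the $A_i$. This is the semistable locus for the determinant character of $\GL_k$, and the action on it is free. So $X=M^\circ/\GL_k$ is smooth and projective over the affine quotient of $M$, and the determinant $\Theta$ of the tautological bundle is relatively ample \cite{king,reineke}. Invariance under scalar matrices shows that this affine quotient is $Y_{k,q}$.

The tuples that admit an invariant subspace of dimension $j<k$ containing all the vectors form a subset of codimension at least $r(k-j)+(q-1)j(k-j)\ge2$. It follows that the functions on $X$ are those on $Y_{k,q}$. It also follows that $M^\circ$ is $2$-connected, so $H^2(X,\Z)=\Z\Theta$. The determinant of the representation $M$ is $\det^r$ and that of the adjoint representation is trivial, so $-K_X=r\Theta$.

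Scaling the $A_i$ makes $X\to Y_{k,q}$ conical. We conclude by \eqref{core}, Theorem~\ref{main} and Corollary~\ref{low}. If $q=1$ and $A_1$ has distinct eigenvalues, a point of the fibre is a nonzero vector of $\C^r$ up to scale for each eigenvalue.
\end{proof}

The second application goes the other way. Casagrande proved that, for a prime divisor $E$ on a Fano manifold $F$, the kernel of $H^2(F,\R)\to H^2(E,\R)$ has dimension at most $8$ \cite[Theorem 1.1]{cas12}.

\begin{corollary}\label{defect}
Let $f\colon X\to Y$ be a conical Fano--Mori contraction and $D\subset X$ a $\Gm$-invariant prime divisor. Then
\[
\dim\Ker\big(H^2(X,\R)\to H^2(D,\R)\big)\le8 ,
\]
and the bound is sharp.
\end{corollary}

\begin{proof}
The divisor $(D\times U)/\Gm\subset P$ meets $F$ and does not contain it, because $X\times_{\A^d}U\to X$ is surjective. Let $E$ be a component of the intersection. It is a prime divisor on $F$.

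By \eqref{core} and Proposition~\ref{lef}, pullback identifies $H^2_{\Gm}(X,\R)$ with $H^2(F,\R)$. By Corollary~\ref{low} this space surjects onto $H^2(X,\R)$. Take $a\in H^2(X,\R)$ with $a|_D=0$ and lift it to an equivariant class. By the Gysin sequence and the connectedness of $D$, the restriction of the lift to $H^2_{\Gm}(D,\R)$ is a multiple of $h$. Subtracting that multiple, we get a lift that vanishes on $E$. So the kernel in the statement lies in the image of the kernel for $E$, and Casagrande's theorem applies.

Equality holds for $X=S\times\A^1$ and $D=C\times\A^1$, where $S$ is a del Pezzo surface of degree $1$ and $C\subset S$ is an irreducible curve.
\end{proof}

\subsection{A contraction that occurs on no Fano manifold}

Let $C$ be a smooth projective curve of genus $\gamma\ge2$. Let $M_C$ be the moduli space of stable bundles on $C$ of rank $2$ with fixed determinant of degree $1$. It is a Fano manifold of dimension $3\gamma-3$ \cite{ramanan}. By Mumford and Newstead \cite{mn}, the Hodge structure $H^3(M_C,\Z)/\mathrm{torsion}$ is isomorphic to $H^1(C,\Z)(-1)$.

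Let $Y$ be a smooth affine variety, \'etale over the moduli stack of curves of genus $\gamma$, on which the universal curve has a section. The relative moduli space $f\colon X\to Y$, with fibres $M_C$, is smooth and projective. It is a Fano--Mori contraction.

\begin{proposition}\label{counter}
If $\gamma\ge24$, this contraction does not occur on a Fano manifold at any point of $Y$.
\end{proposition}

\begin{proof}
Suppose that $\varphi\colon F\to Z$ realises it over an analytic open set $\Omega\subset Z$. Let $Z^\circ$ be the Zariski open subset of the smooth locus of $Z$ over which $\varphi$ is smooth. It is connected and contains $\Omega$.

On $Z^\circ$, the local system $R^3\varphi_*\Z/\mathrm{torsion}$ is a variation of Hodge structure of rank $2\gamma$ and type $(2,1),(1,2)$. The fibres have $b_1=0$, so it is polarised by the anticanonical class. The Jacobian of a very general curve has Picard number one. Hence, at a very general point of $\Omega$, this polarisation is a multiple of the principal polarisation of $J(C)$. Dividing by that multiple, we obtain a period map $Z^\circ\to A_\gamma$, which is algebraic by Borel's theorem \cite{borel}.

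The period map sends $\Omega$ onto the image of an analytic open subset of $M_\gamma$. So $Z^\circ$ maps dominantly to the closure of the Jacobian locus, which is birational to $M_\gamma$ by the Torelli theorem. Now $F$ is rationally connected \cite{campana,kmm}, and so is every smooth projective variety that it rationally dominates. This is a contradiction, because $M_\gamma$ is of general type for $\gamma\ge24$ \cite{hm,eh}.
\end{proof}

\section{Appendix A: the Calabi--Yau case}

Ampleness of $-K_X$ played no role in Lemma~\ref{smooth}, Lemma~\ref{local} or Proposition~\ref{lef}. The same equations can therefore be used for crepant resolutions.

\begin{proposition}
Let $Y=\Spec R$ be a normal cone as above, and let $f\colon X\to Y$ be a $\Gm$-equivariant projective resolution with $\omega_X\cong\of_X$. Then there is a smooth projective variety $F$ with
\[
\omega_F\cong\of_F,\qquad H^i(F,\of_F)=0\quad\text{for }0<i<\dim F,
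\]
and a birational contraction $\varphi\colon F\to Z$ that is analytically isomorphic to $f\times\mathrm{id}_{\C^s}$ over a neighbourhood of $(o,0)$, for some $s$.
\end{proposition}

\begin{proof}
The graded module $H^0(X,\omega_X)$ is free of rank one, so it has a homogeneous generator, say of weight $w$. Then $\omega_{P/\PP^{N-1}}\cong\of(-w)$. Replace the $p_i$ by high powers, so that $N=de-w$ is at least $3d+5$. For this $N$ the variety $F$ is smooth and connected, and \eqref{adj} gives $\omega_F\cong\of_F$. It is projective, because a linearised $f$-ample line bundle descends to a $\varphi$-ample one. The local structure is given by Lemma~\ref{local}.

By Grauert--Riemenschneider vanishing, $R^if_*\of_X=0$ for $i>0$. So $Y$ has rational singularities and $R$ is Cohen--Macaulay. By flat base change, $H^i(F,\of_F)=H^i(Z,\of_Z)$. The equations \eqref{eqs} have no solution with $u=0$ other than the vertex. Hence
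\[
Z=\Proj\, R[u_1,\dots,u_N]/(p_1-g_1,\dots,p_d-g_d).
\]
This ring has dimension $N$, so it is a quotient of a Cohen--Macaulay ring by a regular sequence. It is therefore Cohen--Macaulay, and the intermediate cohomology of $\of_Z$ vanishes.
\end{proof}

\section{Appendix B: link with torsion in the third cohomology group}

Ottem and Rennemo constructed Fano manifolds with $2$-torsion in $H^3$ \cite{or}. As far as we know, no Fano manifold with odd torsion in $H^3$ has been found. Corollary~\ref{low}, together with the trivial contraction $F\times\A^1\to\A^1$, shows that this problem is equivalent to a local one.

\begin{corollary}
A finite abelian group is the torsion subgroup of $H^3(F,\Z)$ for some Fano manifold $F$ if and only if it is the torsion subgroup of $H^3(X_o,\Z)$ for the core $X_o$ of some conical Fano--Mori contraction.
\end{corollary}

Without the conical hypothesis, fibres with odd torsion do exist. Let
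\[
S=\{xyz=w^3\}\subset\PP^3
\]
be the cubic surface with three singular points of type $A_2$.

\begin{proposition}
We have $H^3(S,\Z)\cong\Z/3$, and $S$ is a fibre of a Fano--Mori contraction. However, $S$ is not the scheme-theoretic core of any conical Fano--Mori contraction.
\end{proposition}

\begin{proof}
The surface $S$ is the quotient of $\PP^2$ by $\Z/3$ acting with weights $(0,1,2)$. Its smooth locus $S^\circ$ is a free quotient of the complement of three points in $\PP^2$. Hence
\[
H^3(S,\Z)=H^3_c(S^\circ,\Z)=H_1(S^\circ,\Z)=\Z/3 .
\]
The threefold $xyz-w^3=t(x^3+y^3+z^3)$ is smooth along $t=0$, because $x^3+y^3+z^3$ does not vanish at the singular points of $S$. Over a neighbourhood of $0\in\A^1$ it gives the required contraction.

Suppose now that $S$ is the core of a conical contraction. The induced action of $\Gm$ on $S$ is linear in the anticanonical embedding. It fixes the three singular points, so it preserves the plane $w=0$ that they span. It also preserves the components $x=0$, $y=0$, $z=0$ of their tangent cones. Thus $x/w$, $y/w$, $z/w$ have weights $a_1,a_2,a_3$, and the equation of $S$ gives $a_1+a_2+a_3=0$.

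At the point $(1:0:0:0)$, lift $y/x$, $z/x$, $w/x$ to homogeneous formal coordinates $\xi_1,\xi_2,\xi_3$ on $X$. Complete them by homogeneous coordinates $\eta_j$ lying in the ideal $J$ of $S$. Then $J$ is minimally generated by the $\eta_j$ and by $\xi_1\xi_2-\xi_3^3$, and the latter has weight $-3a_1$. On the other hand $J$ is generated by $R_{>0}$, so all its minimal homogeneous generators have positive weight. Hence $a_1<0$. The other two singular points give $a_2<0$ and $a_3<0$, a contradiction.
\end{proof}

\end{document}
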